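\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\oR}{\overline R}
\newcommand{\oI}{\overline I{}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the generalized Northcott inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 13D40;
Secondary 13A30, 13H15, 13C40.}

\begin{abstract}
Let $I$ be an ideal of maximal analytic spread in a $d$-dimensional
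Cohen--Macaulay local ring, and assume that $I$ satisfies $G_d$ and is weakly
$(d-2)$-residually $(S_2)$. We give short proofs of two theorems of Y.~Xie: the
formula comparing $\lambda(I^{n+1}/JI^n)$ with $\Delta^d[P_I(n)-H_I(n)]$, and
Northcott's inequality for the generalized Hilbert coefficient $j_1(I)$. Both come
from one application of the snake lemma. The proof of the inequality uses neither
the formula nor the invariance of $j_1$ under hyperplane sections. We also show,
with no assumption on the depth of $R/I$, that equality forces the reduction number
to be at most one. An example shows that the converse is false.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert coefficients of an $\m$-primary ideal $I$ in a $d$-dimensional
Cohen--Macaulay local ring $(R,\m)$ measure how far $I$ is from a minimal reduction
$J$. D.~G.~Northcott proved that $e_1(I)\geq\lambda(I/J)$ \cite{N}. C.~Huneke and
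A.~Ooishi showed that equality holds exactly when $I^2=JI$ \cite{H2,O}. Huneke's
argument rests on a formula for $\lambda(I^{n+1}/JI^n)$ in dimension two, which
S.~Huckaba later obtained in all dimensions \cite{Hb}.

For an arbitrary ideal, one replaces $I^n/I^{n+1}$ by its $\m$-torsion submodule.
This leads to the $j$-multiplicity $j_0(I)$ of R.~Achilles and M.~Manaresi
\cite{AM}, and to a generalized Hilbert--Samuel function $H_I$ with polynomial $P_I$
and coefficients $j_i(I)$ \cite{FOV,PX1}. Let $J=(x_1,\dots,x_d)$ be a general
minimal reduction and write $J_i=(x_1,\dots,x_i)$. Under residual assumptions,
Y.~Xie proved the formula
\begin{equation}\label{formula}
\lambda(I^{n+1}/JI^n)+\omega_n(J,I)=\Delta^d[P_I(n)-H_I(n)]
\end{equation}
with an explicit correction term $\omega_n(J,I)$ \cite[Theorem 3.1]{X}, and the
inequality
\begin{equation}\label{northcott}
j_1(I)\geq\lambda(I/J)+
\lambda\Big(R\big/\big[(J_{d-1}:I)+\big(((J_{d-2}:I)+I):\m^\infty\big)\big]\Big)
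\end{equation}
\cite[Theorem 4.1]{X}. All our references to \cite{X} are to the arXiv version of
December 2013.

In \cite{X}, formula \eqref{formula} is proved by induction on $d$, with the help of
Huckaba's formula and of a theorem of M.~Johnson and B.~Ulrich on Cohen--Macaulay
associated graded rings \cite{JU}. Inequality \eqref{northcott} is then reduced to
dimension two by the hyperplane section theorem of C.~Polini and Y.~Xie \cite{PX1},
whose proof uses bigraded Hilbert functions and specialization. In dimension two it
is obtained by summing \eqref{formula} and estimating the correction terms. The
later refinement by A.~Mafi and D.~Naderi \cite{MN} takes the same route, and we
know of no other.

The proofs below need none of these theorems. Let $w_i(n)$ be the length of the
$\m$-torsion in degree $n$ of the associated graded ring of $I$ on $R/(J_i:I)$. The
snake lemma and the left exactness of $H^0_\m$ give
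\[
w_i(n)\leq w_i(0)+w_{i+1}(1)+\dots+w_{i+1}(n).
\]
Our main observation is that this one-sided estimate is enough. An inequality
between polynomials that holds for large $n$ survives taking differences, so the
estimates for the various $i$ can be chained together, and the result is
\eqref{northcott}. Taking an Euler characteristic instead of an estimate gives
\eqref{formula}. Beyond textbook material, these two proofs quote only the standard
facts (F1) and (F2) on general elements stated below. Both are also used in \cite{X}.

Section~2 fixes the notation and proves two elementary lemmas on residual
intersections. Section~3 contains the snake lemma argument and the proof of
\eqref{formula}, with the hypothesis $AN^-_{d-2}$ of \cite{X} weakened to a residual
$(S_2)$ condition. In Section~4 we prove \eqref{northcott}; a reader who wants only
the inequality can go there directly after Lemma~\ref{key}. We then turn to
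\cite[Theorem 4.2]{X}, which asserts, under additional hypotheses, that equality
holds in \eqref{northcott} if and only if the reduction number is at most one. We
prove the ``only if'' part under fewer hypotheses and give a counterexample to the
``if'' part.

\section{Residual intersections and a formula for $j_0(I)$}

Throughout, $(R,\m)$ is a Cohen--Macaulay local ring of dimension $d\geq1$ with
infinite residue field, and $I$ is a proper ideal. We put $I^n=R$ for $n\leq0$ and
$\Delta f(n)=f(n)-f(n-1)$. The zero module has infinite depth.

For a finite $R$-module $M$ let $h(M)=\lambda(H^0_\m(M))$, where $\lambda$ denotes
length. For a submodule $M'\subseteq M$, the long exact sequence of local cohomology
gives
\begin{equation}\label{sub}
h(M)\leq h(M')+h(M/M'),\quad\text{with equality if }\lambda(M')<\infty .
\end{equation}
The function $H_I(n)=\sum_{\nu\leq n}h(I^\nu/I^{\nu+1})$ agrees for $n\gg0$ with a
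polynomial
\[
P_I(n)=\sum_{i=0}^d(-1)^ij_i(I)\binom{n+d-i}{d-i},
\]
because $H^0_\m(\gr_I(R))$ is a finite graded module killed by a power of $\m$.

The ideal $I$ satisfies $G_d$ if $I_\p$ is generated by $\height\p$ elements for
each $\p\in V(I)$ of height less than $d$. If $\fa\subseteq I$ is generated by $i$
elements, then $\fa:I$ is a \emph{geometric $i$-residual intersection} when
$\height(\fa:I)\geq i$ and $\height((\fa:I)+I)\geq i+1$. One calls $I$ \emph{weakly
$(d-2)$-residually $(S_2)$} if $R/(\fa:I)$ satisfies Serre's condition $(S_2)$ for
all of these with $0\leq i\leq d-2$. The stronger condition $AN^-_{d-2}$ requires
these rings to be Cohen--Macaulay.

\medskip
\noindent\textbf{Standing assumptions.} \emph{The ideal $I$ has analytic spread $d$,
satisfies $G_d$, and is weakly $(d-2)$-residually $(S_2)$. The elements
$x_1,\dots,x_d$ are general in $I$.}
\medskip

Here ``general'' means that the coefficients of the $x_i$ with respect to fixed
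generators of $I$ lie, modulo $\m$, in a suitable dense open set. Put
$J_i=(x_1,\dots,x_i)$ and $J=J_d$. We quote the following properties of general
elements. The third is needed only for the case of equality.
\begin{itemize}
\item[(F1)] Let $0\leq i\leq d-1$ and let $\p$ be a prime of height at most $i$.
Then $I_\p=(J_{i+1})_\p$, and $I_\p=(J_i)_\p$ if $\p\supseteq I$
(\cite{U}, \cite[Lemma 3.1]{PX}). Thus $J_i:I$ is a geometric $i$-residual
intersection, and $\lambda(I/J)<\infty$.
\item[(F2)] $j_0(I)=\lambda\big(R/((J_{d-1}:I^\infty)+(x_d))\big)$
(\cite[Theorem 3.8]{AM}, \cite[Proposition 2.1]{PX}).
\item[(F3)] The $x_i$ form a superficial sequence: there is an integer $c$ such that
$((J_i+I^{n+1}):x_{i+1})\cap I^c\subseteq J_i+I^n$ for $0\leq i\leq d-1$ and $n\gg0$
(\cite[Corollary 2.5]{X1}, \cite[Section 2]{PX}).
\end{itemize}

For $0\leq i\leq d-1$ set
\[
Q_i=J_i:I,\qquad A_i=(Q_i+I):\m^\infty,\qquad R_i=R/Q_i,\qquad
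G^i=\gr_I(R_i),\qquad w_i(n)=h(G^i_n).
\]
We also set $Q_{-1}=0$ and $A_{-1}=I:\m^\infty$. For $d=1$ we read $J_{d-2}:I$ in
\eqref{northcott} as $Q_{-1}$; any other reading gives a weaker inequality.

The two lemmas of this section use known arguments, which we include in full. For
the first compare \cite[1.7]{U}, \cite{CEU}, and the proofs of
\cite[Theorems 2.3 and 4.1]{X}.

\begin{Lemma}\label{res}
Let $0\leq i\leq d-1$.
\begin{itemize}
\item[(a)] $J_i:x_{i+1}=Q_i$ and $Q_i\cap I=J_i$. Consequently $x_{i+1}$ is regular
on $R_i$.
\item[(b)] $Q_i\cap A_{i-1}=Q_{i-1}+J_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We show at the same time, by induction on $i$, that the associated primes of
$R/J_i$ have height at most $i$. This is clear for $i=0$. Suppose it holds for $i$.
By (F1), the inclusions $(J_i:x_{i+1})I\subseteq J_i$ and $Q_i\cap I\subseteq J_i$
hold at these primes, so they hold in $R$. This proves (a) for $i$ and gives an exact
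sequence
\[
0\longrightarrow R_i\xrightarrow{\,x_{i+1}\,}R/J_i\longrightarrow R/J_{i+1}
\longrightarrow0 .
\]
In particular, the minimal primes of $Q_i$ have height at most $i$. Now let
$i\leq d-2$ and $\height\p\geq i+2$. Then $(R_i)_\p$ is zero or has dimension at
least two, so $\depth(R_i)_\p\geq2$ by $(S_2)$. Since $\depth(R/J_i)_\p\geq1$, we get
$\depth(R/J_{i+1})_\p\geq1$. This completes the induction.

(b) By (a), $Q_i\cap(Q_{i-1}+I)=Q_{i-1}+J_i$. Hence
$(Q_i\cap A_{i-1})/(Q_{i-1}+J_i)$ has finite length. It vanishes because
$R/(Q_{i-1}+J_i)$ has positive depth. Indeed, this ring is $R$ if $i=0$, and otherwise
it is $R_{i-1}/x_iR_{i-1}$, where $x_i$ is regular and $\depth R_{i-1}\geq2$.
\end{proof}

For $0\leq i\leq d-1$ and $n\in\mathbb Z$ define
\[
T^i_n=\big((Q_i+I^{n+1}):x_{i+1}\big)\big/(Q_i+I^n).
\]
This module is zero for $n\leq0$. Since $Q_i\cap I=J_i$, its numerator equals
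$(J_i+I^{n+1}):x_{i+1}$. The next proof is Huneke's argument for $d$-sequences
\cite{H1}.

\begin{Lemma}\label{finite}
The modules $T^i_n$ have finite length.
\end{Lemma}

\begin{proof}
Localize at a prime other than $\m$, so that $I=J$. We claim that
$J_i\cap I^{n+1}=J_iI^n$ for $n\geq0$ and $0\leq i\leq d$. This is clear if $n=0$ or
$i=d$. Otherwise, induction on $n$, descending induction on $i$, and
Lemma~\ref{res}(a) give
\[
J_i\cap I^{n+1}=J_i\cap J_{i+1}I^n=J_iI^n+x_{i+1}(Q_i\cap I^n)
=J_iI^n+x_{i+1}(J_i\cap I^n)=J_iI^n .
\]
Now suppose $x_{i+1}a\in J_i+I^{n+1}$. Then
$x_{i+1}a\in J_i+(J_{i+1}\cap I^{n+1})=J_i+x_{i+1}I^n$, and so $a\in Q_i+I^n$.
\end{proof}

Write $\oR=R_{d-1}$ and $\oI=I\oR$. Since $x_d$ is regular on $\oR$, we have
$Q_{d-1}=J_{d-1}:I^\infty$, and (F2) gives
$j_0(I)=\lambda(\oR/x_d\oR)=\lambda(\oI^n/x_d\oI^n)$. Hence, for all $n\geq0$,
\begin{equation}\label{j0}
j_0(I)=w_{d-1}(n)+\rho(n),\qquad\text{where }
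\rho(n)=\lambda(\oI^{n+1}/x_d\oI^n).
\end{equation}
As $\oI\cong I/J_{d-1}$, the case $n=0$ reads
\begin{equation}\label{j00}
j_0(I)=\lambda(R/(Q_{d-1}+I))+\lambda(I/J).
\end{equation}
Finally, $Q_0\cap I=0$ shows that
\begin{equation}\label{w0}
\Delta H_I(n)=w_0(n)\qquad\text{for }n\neq0 .
\end{equation}

\section{Formulas for $P_I(n)-H_I(n)$}

For $0\leq i\leq d-2$ and $n\in\mathbb Z$ consider the complex
\begin{equation}\label{complex}
G^i_{n-1}\xrightarrow{\,x_{i+1}\,}G^i_n\longrightarrow G^{i+1}_n,
\end{equation}
whose second map is the natural surjection. Let $Z^i_n$ be the kernel of the first
map. Let $\widetilde L^i_n$ be the homology in the middle if $n\geq1$, and zero if
$n\leq0$. In the $\m$-primary case, the following lemma is the argument behind
Singh's formula \cite{S}. The relation between lengths that results from (a) also
occurs in the proof of \cite[Theorem 3.1]{X}.

\begin{Lemma}\label{key}
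Let $0\leq i\leq d-2$.
\begin{itemize}
\item[(a)] For every $n$ there is an exact sequence of modules of finite length
\[
0\longrightarrow Z^i_n\longrightarrow T^i_n\longrightarrow T^i_{n-1}
\longrightarrow\widetilde L^i_n\longrightarrow0 .
\]
\item[(b)] For every $n\geq0$ one has
$w_i(n)\leq w_i(0)+\sum_{\nu=1}^nw_{i+1}(\nu)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) All four modules vanish for $n\leq0$, so let $n\geq1$. Since $IR_i\cong I/J_i$,
multiplication by $x_{i+1}$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&G^i_{n-1}&\to&R/(Q_i+I^n)&\to&R/(Q_i+I^{n-1})&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow\\[2pt]
0&\to&G^i_n&\to&I/(J_i+I^{n+1})&\to&I/(J_i+I^n)&\to&0.
\end{array}
\]
The kernels of the vertical maps are $Z^i_n$, $T^i_n$ and $T^i_{n-1}$. The map
between the last two cokernels is $I/(J_{i+1}+I^{n+1})\to I/(J_{i+1}+I^n)$, and its
kernel is $G^{i+1}_n$. The snake lemma therefore yields the exact sequence
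\[
0\to Z^i_n\to T^i_n\to T^i_{n-1}\to G^i_n/x_{i+1}G^i_{n-1}\to G^{i+1}_n\to0 .
\]
Together with Lemma~\ref{finite}, this proves (a).

(b) For $\nu\geq1$, the module $G^i_\nu$ has a filtration with factors
$G^i_{\nu-1}/Z^i_\nu$, $\widetilde L^i_\nu$ and $G^{i+1}_\nu$. By \eqref{sub} and (a),
\begin{align*}
w_i(\nu)&\leq w_i(\nu-1)-\lambda(Z^i_\nu)+\lambda(\widetilde L^i_\nu)+w_{i+1}(\nu)\\
&=w_i(\nu-1)-\lambda(T^i_\nu)+\lambda(T^i_{\nu-1})+w_{i+1}(\nu).
\end{align*}
Sum over $1\leq\nu\leq n$ and use $T^i_0=0$.
\end{proof}

We now describe the correction term in \eqref{formula}. Apply $H^0_\m$ to
\eqref{complex}. Let $L^i_n$ be the homology in the middle of the resulting complex,
and let $N^i_n$ be the cokernel of its second map. Set
\begin{align*}
c_i(n)&=\Delta\lambda(T^i_n)+\lambda(\widetilde L^i_n)-\lambda(L^i_n)+\lambda(N^i_n)
&&(0\leq i\leq d-2),\\
M^i_n&=\big((Q_i\cap I^{n+1})+Q_{i-1}\big)\big/\big((Q_i\cap JI^n)+Q_{i-1}\big)
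&&(1\leq i\leq d-1),
\end{align*}
and $\beta=h(R/I)-h(R/(Q_0+I))$.

\begin{Theorem}[{\cite[Theorem 3.1]{X}}]\label{thmformula}
For all $n\geq0$,
\[
\lambda(I^{n+1}/JI^n)+\omega_n(J,I)=\Delta^d[P_I(n)-H_I(n)],
\]
where $\omega_0(J,I)=\lambda(R/(Q_{d-1}+I))-h(R/I)$ and, for $n\geq1$,
\[
\omega_n(J,I)=\sum_{i=0}^{d-2}\Delta^{d-2-i}c_i(n)-\sum_{i=1}^{d-1}\lambda(M^i_n)
-(-1)^n\binom{d-1}{n}\beta .
\]
\end{Theorem}

\begin{proof}
We have $\Delta^dP_I=j_0(I)$ and $\Delta^dH_I(0)=h(R/I)$, so the case $n=0$ is
\eqref{j00}.

Since $Z^i_n$ has finite length, it is still the kernel of the first map after
$H^0_\m$ is applied to \eqref{complex}. Taking the Euler characteristic and using
Lemma~\ref{key}(a), we get
\[
w_{i+1}(n)-\Delta w_i(n)=\lambda(Z^i_n)-\lambda(L^i_n)+\lambda(N^i_n)=c_i(n)
\qquad\text{for all }n\in\mathbb Z .
\]
Hence $\Delta^{d-1}w_0=w_{d-1}-\sum_i\Delta^{d-2-i}c_i$. By \eqref{w0}, the function
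$\Delta H_I-w_0$ is supported at $0$, where its value is $\beta$. So \eqref{j0} gives
\[
\Delta^d[P_I(n)-H_I(n)]=\rho(n)+\sum_{i=0}^{d-2}\Delta^{d-2-i}c_i(n)
-(-1)^n\binom{d-1}{n}\beta .
\]
The ideals $F_i=JI^n+(Q_i\cap I^{n+1})$ form a chain with $F_0=JI^n$ and
$\lambda(I^{n+1}/F_{d-1})=\rho(n)$. Both $F_i/F_{i-1}$ and $M^i_n$ are isomorphic to
the quotient of $Q_i\cap I^{n+1}$ by $(Q_i\cap JI^n)+(Q_{i-1}\cap I^{n+1})$. Thus
$\rho(n)=\lambda(I^{n+1}/JI^n)-\sum_i\lambda(M^i_n)$, as required.
\end{proof}

\begin{Remark}
To compare with the notation of \cite{X}, put $D^i_n=(Q_i\cap I^n)+I^{n+1}$ and
$E^i_n=D^i_n:_{I^n}\m^\infty$. Then $G^i_n=I^n/D^i_n$ and
$H^0_\m(G^i_n)=E^i_n/D^i_n$. Using the isomorphism
$(\fa+I^{n+1})/(\fb+I^{n+1})\cong\fa/(\fb+(\fa\cap I^{n+1}))$ for $\fb\subseteq\fa$,
we find
\begin{align*}
\widetilde L^i_n&=\frac{D^{i+1}_n}{D^i_n+x_{i+1}I^{n-1}}\cong
\frac{J_{i+1}\cap I^n}{(J_i\cap I^n)+(J_{i+1}\cap I^{n+1})+x_{i+1}I^{n-1}}
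\qquad(n\geq1),\\
L^i_n&=\frac{E^i_n\cap D^{i+1}_n}{D^i_n+x_{i+1}E^i_{n-1}}\cong
\frac{Q_{i+1}\cap E^i_n}{(Q_i\cap I^n)+(Q_{i+1}\cap I^{n+1})+x_{i+1}E^i_{n-1}},\\
N^i_n&=\frac{E^{i+1}_n}{D^{i+1}_n+E^i_n}=\frac{E^{i+1}_n}{(Q_{i+1}\cap I^n)+E^i_n}.
\end{align*}
The expressions on the right are the definitions in \cite{X}. Our $T^i_n$ is the
module $\widetilde K^i_{n-1}$ of that paper. Its numerator is printed there as
$I^{n+1}:x_1$ for every $i$, but the induction in \cite{X} forms the colon in $R_i$
with the element $x_{i+1}$, as we do. So $\omega_n(J,I)$ agrees with Xie's correction
term, summand by summand.
\end{Remark}

\begin{Corollary}[{\cite[Corollary 3.3]{X}}]
For $1\leq i\leq d$,
\[
j_i(I)=\sum_{n\geq i-1}\binom{n}{i-1}
\big[\lambda(I^{n+1}/JI^n)+\omega_n(J,I)\big].
\]
\end{Corollary}

\begin{proof}
Write $\sum_nH_I(n)z^n=f(z)/(1-z)^{d+1}$. Then $f$ is a polynomial, and $j_i(I)$ is
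its coefficient of $(z-1)^i$. Now compare the coefficients of $(z-1)^{i-1}$ in
$\sum_{n\geq0}\Delta^d[P_I(n)-H_I(n)]z^n=(f(z)-f(1))/(z-1)$.
\end{proof}

\section{Northcott's inequality for $j_1(I)$}

We prove \eqref{northcott} with an additional nonnegative term, which is also
present in Xie's proof. From Section~3 we use only Lemma~\ref{key}(b).

\begin{Theorem}[{\cite[Theorem 4.1]{X}}]\label{main}
Inequality \eqref{northcott} holds. More precisely,
\[
j_1(I)\geq\lambda(I/J)+\lambda\big(R/(Q_{d-1}+A_{d-2})\big)+\sum_{n\geq1}\rho(n).
\]
\end{Theorem}

\begin{proof}
Let $\alpha=h(R/(Q_{d-2}+I))=\lambda(A_{d-2}/(Q_{d-2}+I))$. We claim that
\begin{equation}\label{chain}
\Delta^{d-1}H_I(n)\leq\alpha+\sum_{\nu=1}^nw_{d-1}(\nu)\qquad\text{for }n\gg0 .
\end{equation}
For $d=1$ this is an equality by \eqref{w0}, so let $d\geq2$. If a polynomial is
nonnegative for $n\gg0$, then so is its first difference. Both sides of
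Lemma~\ref{key}(b) are eventually polynomials, so we may take differences repeatedly.
For $n\gg0$ we obtain
\[
\Delta^{d-1}H_I(n)=\Delta^{d-2}w_0(n)\leq\Delta^{d-3}w_1(n)\leq\dots\leq w_{d-2}(n).
\]
Now Lemma~\ref{key}(b) with $i=d-2$ gives \eqref{chain}.

For $n\gg0$, the left side of \eqref{chain} is $(n+1)j_0(I)-j_1(I)$. By \eqref{j0},
the right side is $\alpha+nj_0(I)-\sum_{\nu=1}^n\rho(\nu)$. Therefore
\[
j_1(I)\geq j_0(I)-\alpha+\sum_{n\geq1}\rho(n).
\]
By Lemma~\ref{res}(b), $A_{d-2}\cap(Q_{d-1}+I)=Q_{d-2}+I$. So the image of $A_{d-2}$
in $R/(Q_{d-1}+I)$ has length $\alpha$, and \eqref{j00} yields
\begin{equation}\label{bound}
j_0(I)-\alpha=\lambda(I/J)+\lambda\big(R/(Q_{d-1}+A_{d-2})\big).
\end{equation}
The theorem follows.
\end{proof}

We turn to the case of equality. The conclusions of the next theorem appear in
\cite[Theorem 4.2]{X} under the hypotheses $AN^-_{d-2}$ and
$\depth R/I\geq\min\{1,\dim R/I\}$. We avoid the depth hypothesis by adapting Sally's
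machine \cite[Lemma 2.2]{HM} to the rings $R_i$. The depth count at the end of the
proof is standard; compare \cite{JU} and the proof of \cite[Theorem 2.3]{X}.

\begin{Theorem}\label{equality}
If equality holds in \eqref{northcott}, then $I^2=JI$. If in addition $I$ satisfies
$AN^-_{d-2}$, then $\gr_I(R)$ is Cohen--Macaulay.
\end{Theorem}

\begin{proof}
First note that $T^i_n=0$ for $n\gg0$. Indeed, let $c$ be as in (F3) and let
$x_{i+1}a\in J_i+I^{n+1}$. By the Artin--Rees lemma in $R/J_i$, we have
$x_{i+1}(a-b)\in J_i$ for some $b\in I^c$. Then $a-b\in Q_i$, and $b\in J_i+I^n$ by
(F3).

We show by descending induction on $i$ that $T^i_n=0$ for all $n$.
Theorem~\ref{main} gives $\oI^{n+1}=x_d\oI^n$ for $n\geq1$, which settles $i=d-1$.
Let $i\leq d-2$, write $x=x_{i+1}$, and consider the ideals
\[
U_n=\bigcup_{\nu\geq0}\big((Q_i+I^{n+\nu}):x^\nu\big)\supseteq Q_i+I^n .
\]
The inclusion is an equality for $n\gg0$ by the first paragraph. By
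Lemma~\ref{finite} it is an equality away from $\m$ for every $n$, so
$U_n\subseteq A_i$ for $n\geq1$. For $\nu\gg0$ we have
$x_{i+2}^\nu U_n\subseteq U_{n+\nu}=Q_i+I^{n+\nu}$. Hence
$U_n\subseteq Q_{i+1}+I^n$ by the induction hypothesis. For $n\geq1$,
Lemma~\ref{res}(b) now gives
\[
U_n=I^n+(U_n\cap Q_{i+1})\subseteq I^n+Q_i+(x).
\]
Since $U_n:x=U_{n-1}$, it follows that $U_n=Q_i+I^n+xU_{n-1}$. Starting from $U_0=R$
we get $U_n=Q_i+I^n$ for all $n$, and so $T^i_n=0$.

The vanishing of $T^i_1$ gives $J_{i+1}\cap I^2=(J_i\cap I^2)+x_{i+1}I$. Thus
$J_{d-1}\cap I^2=J_{d-1}I$, and $\oI^2=x_d\oI$ lifts to
$I^2=x_dI+(J_{d-1}\cap I^2)=JI$.

Assume now $AN^-_{d-2}$. For $0\leq i\leq d-1$, the rings $R_i$ and
$B_i=R/(Q_{i-1}+J_i)$ have depth at least $d-i$. So does the kernel $Q_iB_i$ of
$B_i\to R_i$. This kernel meets $IB_i$ in zero, so there is an exact sequence
\[
0\longrightarrow Q_iB_i\longrightarrow\gr_I(B_i)\longrightarrow G^i\longrightarrow0
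\]
with $Q_iB_i$ in degree zero. Hence $\depth G^i\geq d-i$ implies
$\depth\gr_I(B_i)\geq d-i$. For $i\geq1$ this in turn implies
$\depth G^{i-1}\geq d-i+1$, because the vanishing of all $T^{i-1}_n$ makes the initial
form of $x_i$ regular on $G^{i-1}$ with quotient $\gr_I(B_i)$. The vanishing of all
$T^{d-1}_n$ gives $\depth G^{d-1}\geq1$. Descending to $B_0=R$, we obtain
$\depth\gr_I(R)\geq d$.
\end{proof}

The converse of the first assertion is also stated in \cite[Theorem 4.2]{X}. It is
true for $\m$-primary ideals \cite{H2,O}, but it fails in general, even under all the
hypotheses made in \cite{X}.

\begin{Example}
Let $k$ be an infinite field, let $R$ be the localization of
$k[s^3,s^2t,st^2,t^3]$ at its homogeneous maximal ideal, and let $I=(s^3,s^2t)$.
Since $R$ is a two-dimensional normal domain, $I$ satisfies $G_2$ and $AN^-_0$. The
two generators are algebraically independent forms of the same degree. So $I$ has
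analytic spread two, $J=I$, and the reduction number is zero.

A nonzero form of degree $3m$ in $s,t$ lies in $I^n$ exactly when $m\geq n$ and
$s^{2n}$ divides it. Let $f$ be a form in $I^n$. If $s^{2n+2}$ divides $f$, then
$\m f\subseteq I^{n+1}$, and $f\in I^{n+1}$ unless $m=n$. If $s^{2n+2}$ does not
divide $f$, then no power of $t^3$ multiplies $f$ into $I^{n+1}$. Hence
\[
H^0_\m(I^n/I^{n+1})\cong s^{2n+2}\,k[s,t]_{n-2}.
\]
In particular $\depth R/I=1$, and for $n\geq0$,
\[
H_I(n)=\binom n2=\binom{n+2}2-2(n+1)+1 .
\]
Thus $j_0(I)=1$ and $j_1(I)=2$. By \eqref{bound}, the right side of
\eqref{northcott} is $j_0(I)-h(R/I)=1$, so the inequality is strict.
\end{Example}

\end{document}
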